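\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{color}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=cyan,linkcolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\idim}{\operatorname{idim}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\fdim}{\operatorname{fdim}}
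\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\defn}[1]{\textcolor{blue}{#1}}

\title[The Auslander-Reiten bijection for Noetherian rings]{The Auslander-Reiten bijection for Noetherian rings and the classification of Auslander-Gorenstein monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define the Auslander-Reiten map of a two-sided Noetherian ring by means of minimal flat resolutions. We prove that the ring is Auslander-Gorenstein if and only if this map is a well-defined bijection and the resolutions involved have bounded length. Bijectivity can be replaced by a weak form of surjectivity. This extends Marczinzik's conjecture, proved by Kl\'asz for monomial algebras and by Kl\'asz, Kleinau, Marczinzik and Marquardt for finite-dimensional algebras, to all Noetherian rings.

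Our second main result is an explicit classification of the Auslander-Gorenstein Nakayama algebras, and hence of the Auslander-Gorenstein monomial algebras, in terms of planar trees. As applications, we enumerate the Auslander regular linear Nakayama algebras and show that a $(2n-2)$-Gorenstein monomial algebra with $n\ge2$ simple modules is Auslander-Gorenstein. This bound is optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Auslander-Gorenstein condition carries the theory of commutative Gorenstein rings over to non-commutative rings \cite{FGR75}. Let $A$ be a two-sided Noetherian ring and let
$$0\longrightarrow A_A\longrightarrow I^0\longrightarrow I^1\longrightarrow\ldots$$
be a minimal injective resolution. The ring $A$ is \defn{$n$-Gorenstein} if the flat dimension of $I^i$ is at most $i$ for all $i<n$. It satisfies the \defn{Auslander condition} if this holds for every $n$, and it is \defn{Auslander-Gorenstein} if moreover $\idim A_A$ and $\idim{}_AA$ are finite. Weyl algebras and enveloping algebras of finite-dimensional Lie algebras are standard examples \cite{Bj89}.

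Suppose that $A$ is a finite-dimensional Auslander-Gorenstein algebra. Auslander and Reiten \cite[Proposition 5.4]{AR94} showed that taking the last term of a minimal projective resolution gives a bijection from the indecomposable injective modules to the indecomposable projective modules. Marczinzik conjectured that the existence of this bijection characterises Auslander-Gorenstein algebras. Kl\'asz \cite[Theorem 7.9]{Kla25} proved this for monomial algebras, and Kl\'asz, Kleinau, Marczinzik and Marquardt \cite{KKMM26} recently proved it for all finite-dimensional algebras. These theorems do not reach the examples above, where injective modules need not have projective covers and there are infinitely many indecomposable ones.

Kl\'asz also reduced the classification of Auslander-Gorenstein monomial algebras to the case of Nakayama algebras, which was left open. Since then, Kl\'asz, Kleinau and Marczinzik \cite{KKM26} have found a test for linear Nakayama algebras using the Bruhat decomposition of the Coxeter matrix, and Shen \cite{Sh26a} has found a recursive test using syzygy filtration. Neither test lists the algebras, and \cite{KKM26} records that an explicit enumeration is unknown even in the linear case.

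The purpose of this article is to extend the characterisation to all Noetherian rings, and to complete the classification.

\subsection{Main results}
Over any ring, an injective module $E$ has a minimal flat resolution, built from flat covers, and its terms are flat cotorsion modules. If $E\neq0$ has finite flat dimension, we write $\defn{L(E)}$ for the last non-zero term. We say that $A$ has a \defn{well-defined Auslander-Reiten map} if every indecomposable injective right module $E$ has finite flat dimension and $L(E)$ is indecomposable. This map is then
$$\psi_A:\{\text{indec.\ injective}\}/_{\cong}\longrightarrow\{\text{indec.\ flat cotorsion}\}/_{\cong},\qquad E\mapsto L(E).$$
Over an Artinian ring, flat covers are projective covers and the flat cotorsion modules are the projective modules. So this agrees with the usual definition for finite-dimensional algebras.

\begin{theorem*}[Theorem \ref{thm:main}]
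For a two-sided Noetherian ring $A$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $A$ is Auslander-Gorenstein.
\item $\psi_A$ is a well-defined bijection, and the indecomposable injective right modules have bounded flat dimension.
\item The indecomposable injective right modules have bounded flat dimension, and every indecomposable flat cotorsion right module is a direct summand of some $L(E)$.
\end{enumerate}
\end{theorem*}

The bound cannot be omitted, and Theorem \ref{thm:unbounded} describes what happens without it. For Artinian rings it is not needed, and the second half of (iii) suffices on its own (Corollary \ref{cor:artinian}). This recovers the characterisations by $\psi_A$ in \cite{Kla25} and \cite{KKMM26} under a weaker hypothesis.

The proof draws on several earlier ideas. Lemma \ref{lem:corner} is a version for rings of the truncation argument in \cite{KKMM26}. The duality between modules of a fixed grade goes back to \cite{AB69,Bj89,I03}; see \cite{Sh26b} for recent work on Noether algebras. The passage from left modules to flat cotorsion right modules in Lemma \ref{lem:critical} is an instance of elementary duality \cite{He93}. Minimal flat resolutions of injective modules were studied for commutative Gorenstein rings in \cite{Xu95}, and Huang \cite{Hu23} characterised the Auslander condition by the injective dimensions of all their terms.

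We then turn to the classification. For a Nakayama algebra with Kupisch series $(c_i)$, repeated periodically, put $f(i)=i+c_i$. Let $\hgt(x)$ be the supremum of all $k\ge0$ with $x\in f^k(\Z)$.

\begin{theorem*}[Theorem \ref{thm:nak}]
A Nakayama algebra is Auslander-Gorenstein if and only if the following holds for every $x\in\Z$: if $f(x-1)=f(x)$ and $\hgt(x-1)\ge\hgt(x)$, then $\hgt(z)\le\hgt(x)$ for all $x<z<f(x)$.
\end{theorem*}

Theorem \ref{thm:shape} turns this criterion into a description of these algebras by planar trees. Together with the reduction of Kl\'asz, it classifies all Auslander-Gorenstein monomial algebras (Theorem \ref{thm:monomial}). It also solves the enumeration problem mentioned above.

\begin{theorem*}[Theorem \ref{thm:count}]
Let $\alpha_N$ be the number of connected Auslander regular linear Nakayama algebras with $N$ simple modules. Put $\tau_0=0$, $\tau_1=t$ and $\tau_{j+1}=\tau_j+\tau_j(\tau_j-\tau_{j-1})$. Then
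$$\sum_{N\ge1}\alpha_Nt^N=\cfrac{\tau_1}{1+\tau_0-\cfrac{\tau_2}{1+\tau_1-\cfrac{\tau_3}{1+\tau_2-\cdots}}}\ .$$
\end{theorem*}

Finally, \cite[Corollary 7.10]{Kla25} states that a $(4n-2)$-Gorenstein monomial algebra with $n$ simple modules has selfinjective dimension at most $4n-2$. We determine the best possible bound.

\begin{theorem*}[Theorem \ref{thm:bound}]
A $(2n-2)$-Gorenstein monomial algebra with $n\ge2$ simple modules is Auslander-Gorenstein of selfinjective dimension at most $2n-2$. For every $n\ge2$, neither occurrence of $2n-2$ can be lowered.
\end{theorem*}

\subsection{Organisation of the paper}
Section \ref{sec:prelim} collects the background on Noetherian rings and flat covers, and Section \ref{sec:noeth} proves the first main result. Section \ref{sec:nak} classifies and counts Nakayama algebras. Section \ref{sec:mon} treats monomial algebras.

\subsection{Notation}
Noetherian and Artinian always mean two-sided. We write $\fdim$, $\pdim$ and $\idim$ for flat, projective and injective dimension, and $(-)^*=\Hom_A(-,A)$. A monomial algebra is a finite-dimensional algebra over a field, given by a quiver and an admissible ideal generated by paths. It need not be connected. Paths are composed from left to right.

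\section{Preliminaries}\label{sec:prelim}

In this section and the next, $A$ is a Noetherian ring.

\subsection{The Auslander condition}
We denote by $I^i$ and $J^i$ the terms of the minimal injective resolutions of $A_A$ and ${}_AA$, respectively. The \defn{grade} of a finitely generated module $M$ is $\inf\{i\mid\Ext^i_A(M,A)\neq0\}$.

\begin{theorem}[{\cite[Theorem 3.7]{FGR75}}]\label{thm:sym}
The ring $A$ is $n$-Gorenstein if and only if $A^{op}$ is.
\end{theorem}

The following standard facts hold on both sides. Every injective module is a direct sum of indecomposable ones, and these are uniform. A product of modules of flat dimension at most $d$ has flat dimension at most $d$. For an injective right module $E$ and a finitely generated left module $M$ there is an isomorphism \cite[VI.5.3]{CE56}
\begin{equation}\label{eq:CE}
\Tor_i^A(E,M)\cong\Hom_A(\Ext^i_A(M,A),E).
\end{equation}
In particular,
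\begin{equation}\label{eq:sup}
\idim{}_AA=\sup\{\fdim E\mid E\text{ an indecomposable injective right module}\}.
\end{equation}

\subsection{Flat covers and functors}
A module $X$ is \defn{cotorsion} if $\Ext^1_A(F,X)=0$ for all flat $F$. A \defn{flat cover} is a map $\pi:F\to X$ with $F$ flat, such that every map from a flat module to $X$ factors through $\pi$, and every endomorphism $e$ of $F$ with $\pi e=\pi$ is invertible. We use three known results.
\begin{enumerate}[\rm(F1)]
\item Every module has a flat cover $F\to X$ \cite{BEE01}. It is surjective and unique up to isomorphism. Its kernel is cotorsion and contains no non-zero direct summand of $F$ \cite{Xu96}.
\item A flat $A$-module is cotorsion if and only if it is pure-injective \cite{Xu96}.
\item Consider the Grothendieck category of additive functors from finitely generated left $A$-modules to abelian groups. The assignment $X\mapsto X\otimes_A-$ embeds the right modules fully faithfully into this category. Up to isomorphism, the injective objects are the functors $X\otimes-$ with $X$ pure-injective \cite[Section 12.1]{P09}.
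\end{enumerate}
Iterating flat covers gives the \defn{minimal flat resolution} of a module, whose length is the flat dimension. By (F1), its terms are flat cotorsion if the module is injective.

From now on, a functor is an object of the category in (F3). It is \defn{uniform} if it is non-zero and any two non-zero subfunctors have non-zero intersection. This is equivalent to its injective hull being indecomposable. For $x\in T(M)$ and $u:M\to M'$ we write $ux$ for $T(u)(x)$. The elements $ux$ form the subfunctor $\defn{\langle x\rangle}$ generated by $x$.

\section{The Auslander-Reiten map of a Noetherian ring}\label{sec:noeth}

Over a finite-dimensional algebra, one recognises the last term of a resolution by testing against simple modules. In general there are too few simple modules for this, and we use a functor instead.

Let $E$ be a non-zero injective right module with $d=\fdim E<\infty$ and minimal flat resolution $F_\bullet$, so that $L(E)=F_d$. With $F_{-1}=0$, we put
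$$\defn{T_E}=\Tor_d^A(E,-)=\Ker(F_d\otimes-\longrightarrow F_{d-1}\otimes-).$$
Whenever we write $L(E)$ or $T_E$, we assume that $E$ is of this kind. Note that $\Tor_d^A(E,-)$ is left exact on all left modules.

\subsection{Preparatory lemmas}
The first two lemmas are also used with the sides exchanged.

\begin{lemma}\label{lem:corner}
Let $E$ be an injective right module with $\fdim E\le d$, and let $N$ be a finitely generated right module with $\grade N\ge g$. Then
$$\Tor_d^A(E,\Ext^g_A(N,A))\cong\begin{cases}\Hom_A(N,E)&\text{if }d=g,\\0&\text{otherwise,}\end{cases}$$
naturally in $N$. In particular, $\Hom_A(N,E)=0$ if $\fdim E<\grade N$.
\end{lemma}

\begin{proof}
Take a resolution $P_\bullet\to N$ by finitely generated projective modules, and put $X=\Coker(P_{g-1}^*\to P_g^*)$, where $P_{-1}=0$. We have exact sequences
$$0\to P_0^*\to\ldots\to P_g^*\to X\to0\qquad\text{and}\qquad0\to\Ext^g_A(N,A)\to X\to P_{g+1}^*.$$
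By left exactness, the group in question is the kernel of $\Tor_d^A(E,X)\to\Tor_d^A(E,P_{g+1}^*)$. For $d\ge1$ this kernel is all of $\Tor_d^A(E,X)$. For $d=0$ it is the kernel of $E\otimes X\to E\otimes P_{g+1}^*$. In both cases it is the cohomology of $E\otimes P_\bullet^*\cong\Hom_A(P_\bullet,E)$ in degree $g-d$. As $E$ is injective, this gives the formula. Naturality follows by lifting maps to resolutions. For the last statement, take $g=d=\fdim E$.
\end{proof}

\begin{lemma}\label{lem:hull}
Let $Y$ be a module. Suppose that every non-zero cyclic submodule of $Y$ has a non-zero map to an injective module of flat dimension at most $i$. Then the injective hull of $Y$ has flat dimension at most $i$.
\end{lemma}

\begin{proof}
Extending these maps to $Y$ embeds $Y$ into a product of injective modules of flat dimension at most $i$. The injective hull of $Y$ is a direct summand of this product.
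\end{proof}

\begin{lemma}\label{lem:essential}
The functor $T_E$ is an essential subfunctor of $L(E)\otimes-$.
\end{lemma}

\begin{proof}
We may assume $d=\fdim E\ge1$. By (F2) and (F3), we can write $F_d=F'\oplus F''$ such that $T_E$ is essential in $F'\otimes-$. Then $F''\otimes-\to F_{d-1}\otimes-$ is a monomorphism with injective source, so $F''\to F_{d-1}$ is a split monomorphism. Its image lies in the kernel of a flat cover. Hence $F''=0$ by (F1).
\end{proof}

Let $F$ be a flat cotorsion right module and $U$ a finitely generated left module. We call $x\in F\otimes U$ \defn{critical} if $x\neq0$ and $x$ maps to zero in $F\otimes(U/U')$ for every non-zero submodule $U'$. Since $F$ is flat, this means that for every map $u:U\to M$ we have
\begin{equation}\label{eq:crit}
ux\neq0\iff u\text{ is injective}.
\end{equation}

\begin{lemma}\label{lem:critical}
\begin{enumerate}[\rm(a)]
\item If $x\in F\otimes U$ is critical, then $\langle x\rangle$ is uniform and, up to isomorphism, depends only on $U$. Its injective hull is $\defn{F_U}\otimes-$ for an indecomposable direct summand $F_U$ of $F$.
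\item In this situation $U$ is uniform. If $0\neq V\subseteq U$, then $F\otimes V$ contains a critical element and $F_V\cong F_U$.
\item Every indecomposable flat cotorsion right module is of the form $F_U$.
\item Every non-zero finitely generated left module has a submodule $U$ for which $F_U$ is defined.
\item If $F_U$ is a direct summand of $L(E)$, then $T_E(V)\neq0$ for all $0\neq V\subseteq U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:crit}, $\langle x\rangle$ is the quotient of $\Hom_A(U,-)$ by the non-injective maps. If $ux$ and $u'x$ are non-zero, then $u$ and $u'$ are injective, and so is the map from $U$ to their pushout. Thus $ux$ and $u'x$ have a common non-zero image, and $\langle x\rangle$ is uniform. The rest follows from (F3).

(b) If $U',U''\subseteq U$ are non-zero, then $U\to U/U'\oplus U/U''$ kills $x$, so $U'\cap U''\neq0$. Since $x$ vanishes in $F\otimes(U/V)$, it is the image of some $y\in F\otimes V$. For $0\neq V'\subseteq V$ the map $F\otimes(V/V')\to F\otimes(U/V')$ is injective, so $y$ is critical. As $\langle x\rangle\subseteq\langle y\rangle$ and the latter is uniform, they have the same injective hull.

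(c) Given such a module $F$, take $0\neq x\in F\otimes M$ with $M$ finitely generated. Choose $K\subseteq M$ maximal such that the image of $x$ in $F\otimes(M/K)$ is non-zero. This image is critical, and (a) applies.

(d) Take a submodule $U$ that is critical for Krull dimension \cite[Section 6.2]{MR87}. This means that its non-zero submodules all have the same Krull dimension, while its proper quotients have smaller Krull dimension. Hence the injective hull $J$ of $U$ satisfies $\Hom_A(U/U',J)=0$ for all $U'\neq0$. The module $F=\Hom_\Z(J,\mathbb{Q}/\Z)$ is pure-injective, and
$$F\otimes M\cong\Hom_\Z(\Hom_A(M,J),\mathbb{Q}/\Z)$$
for finitely generated $M$. So $F$ is flat, $F\otimes U\neq0$, and every non-zero element of $F\otimes U$ is critical.

(e) The group $F_U\otimes U$ contains a critical element. By (b), there is a critical element $y\in L(E)\otimes V$. Lemma \ref{lem:essential} gives $u:V\to M$ with $0\neq uy\in T_E(M)$, and $u$ is injective by \eqref{eq:crit}. Let $d=\fdim E$. The image of $y$ in $F_{d-1}\otimes V$ is killed by $u$, so it is zero by flatness. Hence $y\in T_E(V)$.
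\end{proof}

\subsection{The last terms detect the Auslander condition}

\begin{proposition}\label{prop:converse}
Suppose that every indecomposable flat cotorsion right module is a direct summand of some $L(E)$. Then $A$ satisfies the Auslander condition. Moreover, for every indecomposable injective left module $J$ there is an injective right module $E$ with $\fdim J\le\fdim E<\infty$.
\end{proposition}

\begin{proof}
Let $M\neq0$ be a finitely generated left module. By Lemma \ref{lem:critical} (d) and (e), there are $0\neq U\subseteq M$ and $E$ such that
\begin{equation}\label{eq:detect}
T_E(V)\neq0\quad\text{for all }0\neq V\subseteq U.
\end{equation}
In particular, $T_E(M)\neq0$.

Let $\Sigma^i\subseteq I^i$ be the $i$-th cosyzygy of $A_A$, and let $N$ be a non-zero cyclic submodule of $\Sigma^i$. The inclusion $N\to I^i$ is a cocycle in $\Hom_A(N,I^\bullet)$. It is not a coboundary, because a lift $N\to I^{i-1}$ would be injective and its image would meet the essential submodule $\Sigma^{i-1}$ trivially. So $g=\grade N$ is at most $i$. Apply the first paragraph to $M=\Ext^g_A(N,A)$ to find $E$ with $T_E(M)\neq0$. Lemma \ref{lem:corner} forces $\fdim E=g$ and $\Hom_A(N,E)\neq0$. Now Lemma \ref{lem:hull}, applied to $\Sigma^i$, gives $\fdim I^i\le i$.

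For the second statement, choose $0\neq U\subseteq J$ and $E$ as in \eqref{eq:detect}, and put $d=\fdim E$. For $0\neq V\subseteq U$ we get $\Ext^d_A(V,A)\neq0$ from \eqref{eq:CE}, so $\Hom_A(V,J^d)\neq0$. We have $\fdim J^d\le d$ by Theorem \ref{thm:sym}. As $J$ is the injective hull of $U$, Lemma \ref{lem:hull} gives $\fdim J\le d$.
\end{proof}

\subsection{The Auslander-Reiten bijection}
In this subsection $A$ satisfies the Auslander condition, which then holds on both sides. Let $\defn{\C_d}$ be the class of finitely generated left or right modules of grade at least $d$.

By Lemma \ref{lem:corner}, a finitely generated right module $N$ lies in $\C_d$ if and only if $\Hom_A(N,I^i)=0$ for all $i<d$. The same holds for left modules and the $J^i$. So $\C_d$ is closed under submodules, quotients and extensions. By \eqref{eq:CE}, we also have $\Ext^d_A(M,A)\in\C_d$ for every finitely generated $M$. When $d$ is fixed, we write $\defn{M^\dagger}=\Ext^d_A(M,A)$.

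The next lemma is well known \cite{AB69,Bj89}. We include its short proof.

\begin{lemma}\label{lem:bidual}
For $M\in\C_d$ there is a map $M\to M^{\dagger\dagger}$ whose kernel lies in $\C_{d+1}$.
\end{lemma}

\begin{proof}
Take a resolution $P_\bullet\to M$ by finitely generated projective modules, and put $Y=\Coker(P_d^*\to P_{d+1}^*)$. For $d=0$, the evaluation map has kernel $\Ext^1_A(Y,A)$. For $d\ge1$, put $X=\Coker(P_{d-1}^*\to P_d^*)$. The resolution of $X$ by $P_0^*,\ldots,P_d^*$ shows that $X^\dagger\cong M$. The inclusion $M^\dagger\subseteq X$ induces $X^\dagger\to M^{\dagger\dagger}$. Its kernel is a quotient of $\Ext^d_A(X/M^\dagger,A)\cong\Ext^{d+1}_A(Y,A)$.
\end{proof}

\begin{lemma}\label{lem:W}
Let $\fdim E=d$ and let $W$ be a non-zero left exact subfunctor of $T_E$. Then $W(N^\dagger)\neq0$ for some right module $N\in\C_d$.
\end{lemma}

\begin{proof}
Choose $M$ with $W(M)\neq0$. Let $M'$ be the intersection of the kernels of all maps from $M$ to $J^0\oplus\ldots\oplus J^{d-1}$. Then $M'\in\C_d$, since the $J^i$ are injective. Moreover, $M/M'$ is zero or embeds into a module of flat dimension less than $d$, so $T_E(M/M')=0$. Hence $W(M')\neq0$. By \eqref{eq:CE}, $T_E$ vanishes on $\C_{d+1}$. So Lemma \ref{lem:bidual} embeds $W(M')$ into $W(M'^{\dagger\dagger})$, and we can take $N=M'^\dagger$.
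\end{proof}

\begin{proposition}\label{prop:inj}
Let $E$ and $E'$ be indecomposable injective right modules of finite flat dimension. Then $L(E)$ is indecomposable, and $L(E)\cong L(E')$ implies $E\cong E'$.
\end{proposition}

\begin{proof}
Let $d=\fdim E$. For $N\in\C_d$ we use the natural isomorphism $T_E(N^\dagger)\cong\Hom_A(N,E)$ of Lemma \ref{lem:corner}.

Suppose that $L(E)=G_1\oplus G_2$ with both summands non-zero. The functors $W_i=T_E\cap(G_i\otimes-)$ are non-zero by Lemma \ref{lem:essential}. They are left exact, being kernels of maps between exact functors. By Lemma \ref{lem:W}, there are non-zero elements $z_i\in W_i(N_i^\dagger)$ with $N_i\in\C_d$. They correspond to non-zero maps $u_i:N_i\to E$.

The pullback $N\subseteq N_1\oplus N_2$ of $u_1$ and $u_2$ lies in $\C_d$. The induced map $N\to E$ is non-zero, because $E$ is uniform. By naturality, the corresponding element of $T_E(N^\dagger)$ is the image of both $z_1$ and $z_2$. This contradicts $W_1\cap W_2=0$.

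Now suppose that $L(E)=L(E')=F$. Then $W=T_E\cap T_{E'}\subseteq F\otimes-$ is non-zero and left exact. Take $N\in\C_d$ and $0\neq z\in W(N^\dagger)$. Since $T_{E'}(N^\dagger)\neq0$, Lemma \ref{lem:corner} gives $\fdim E'=d$. So $z$ corresponds to non-zero maps $u:N\to E$ and $u':N\to E'$. Each of them vanishes on a submodule $N_0$ if and only if $z$ maps to zero in $F\otimes N_0^\dagger$. Hence $\Ker u=\Ker u'$, and both $E$ and $E'$ are injective hulls of $N/\Ker u$.
\end{proof}

\begin{proposition}\label{prop:surj}
Suppose that every indecomposable injective left module has finite flat dimension. Then every indecomposable flat cotorsion right module $F$ is isomorphic to $L(E)$ for some indecomposable $E$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:critical}, $F\cong F_U$ with $U$ uniform, and we may replace $U$ by any non-zero submodule. The injective hull of $U$ has finite flat dimension, which bounds the grades of the non-zero submodules of $U$ by Lemma \ref{lem:corner}. Passing to a submodule of maximal grade $d$, we may assume that they all have grade $d$.

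For $V\subseteq U$, the module $(U/V)^\dagger$ is a submodule of the Noetherian module $U^\dagger$. Choose $V\neq0$ such that $(U/V)^\dagger$ is maximal. For $0\neq V'\subseteq V$ we have an exact sequence
$$0\to(U/V)^\dagger\to(U/V')^\dagger\to(V/V')^\dagger\to\Ext^{d+1}_A(U/V,A).$$
Its first map is bijective by maximality, so $(V/V')^\dagger\in\C_{d+1}$. Thus $(V/V')^{\dagger\dagger}=0$, and Lemma \ref{lem:bidual} gives $V/V'\in\C_{d+1}$.

As $V\notin\C_{d+1}$, the same lemma gives $V^{\dagger\dagger}\neq0$. Hence $\Hom_A(V^\dagger,E)\neq0$ for an indecomposable summand $E$ of $I^d$. By \eqref{eq:CE} and the Auslander condition, $\fdim E=d$ and $T_E(V)\neq0$. On the other hand, $T_E(V/V')=0$ for all $V'\neq0$. So the non-zero elements of $T_E(V)\subseteq L(E)\otimes V$ are critical, and $F\cong F_V$ is a direct summand of $L(E)$. By Proposition \ref{prop:inj}, $F\cong L(E)$.
\end{proof}

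\subsection{The main result}
We drop the assumption that $A$ satisfies the Auslander condition.

\begin{theorem}\label{thm:unbounded}
For a Noetherian ring $A$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $A$ satisfies the Auslander condition, and every indecomposable injective left module has finite flat dimension.
\item The assignment $E\mapsto L(E)$ is a bijection from the isomorphism classes of indecomposable injective right modules of finite flat dimension to those of indecomposable flat cotorsion right modules.
\item Every indecomposable flat cotorsion right module is a direct summand of some $L(E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{prop:inj} and \ref{prop:surj} show that (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{prop:converse}.
\end{proof}

\begin{theorem}\label{thm:main}
For a Noetherian ring $A$ the following are equivalent:
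\begin{enumerate}[\rm(i)]
\item $A$ is Auslander-Gorenstein.
\item $\psi_A$ is a well-defined bijection, and the indecomposable injective right modules have bounded flat dimension.
\item The indecomposable injective right modules have bounded flat dimension, and every indecomposable flat cotorsion right module is a direct summand of some $L(E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (i) holds, then the injective modules on both sides have bounded flat dimension by \eqref{eq:sup}. So (ii) follows from Theorem \ref{thm:unbounded}. Clearly (ii) implies (iii). Assume (iii). By Proposition \ref{prop:converse}, $A$ satisfies the Auslander condition and the bound for right modules also holds for left modules. Now \eqref{eq:sup}, used on both sides, gives (i).
\end{proof}

\begin{corollary}\label{cor:artinian}
An Artinian ring is Auslander-Gorenstein if and only if every indecomposable projective right module is a direct summand of the last term of a finite minimal projective resolution of an injective module.
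\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{thm:main}. Conversely, the condition gives the bijection of Theorem \ref{thm:unbounded} (ii). The indecomposable injective and the indecomposable projective modules are finite and equal in number. So all indecomposable injective modules have finite projective dimension, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{example}
For $A=\Z$, the map $\psi_A$ fixes $\mathbb{Q}$ and sends the Pr\"ufer group $\mathbb{Q}_p/\Z_p$ to the $p$-adic integers $\Z_p$.

Nagata \cite{N62} constructed a commutative regular Noetherian ring of infinite Krull dimension. It satisfies Theorem \ref{thm:unbounded} (i), since the injective hull of $A/\mathfrak p$ has flat dimension equal to the height of $\mathfrak p$. So $\psi_A$ is a well-defined bijection, although $\idim A=\infty$. Thus the bound in Theorem \ref{thm:main} is necessary.
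\end{example}

\begin{remark}
Shaul \cite{Sha26} has constructed a Noetherian ring that satisfies the Auslander condition and has finite selfinjective dimension on one side only, say $\idim{}_AA<\infty$. For such a ring, $\psi_A$ is well-defined and injective by Proposition \ref{prop:inj}, but it is not surjective by Theorem \ref{thm:main}.
\end{remark}

\section{Nakayama algebras and the Auslander-Gorenstein property}\label{sec:nak}

We now determine when every indecomposable projective module over a Nakayama algebra occurs as a last term. We work in the universal cover of the resolution quiver of Gustafson and Ringel \cite{G85,R13}. The comparison of a simple module with its injective hull follows Ringel \cite{R21}.

\subsection{Definitions and notation}
A \defn{Kupisch series} is a sequence $(c_1,\ldots,c_N)$ of positive integers, extended periodically to $\Z$, with $c_i\le c_{i+1}+1$. It defines a Nakayama algebra $A$ with vertices $\Z/N$ in which $P(i)$ has length $c_i$. If all $c_i\ge2$, then $A$ is connected and cyclic. Otherwise it is a product of linear Nakayama algebras. The map $\defn{f}(i)=i+c_i$ is non-decreasing and commutes with translation by $N$.

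For $a<b\le f(a)$, let $[a,b)$ be the uniserial module with composition factors $S_a,\ldots,S_{b-1}$, read from the top. Then $P(a)=[a,f(a))$. The injective hull of $S_{b-1}$ is $I(b-1)=[a,b)$, where $a$ is minimal with $f(a)\ge b$.

The \defn{sequence} of a module $M=[a_0,a_1)$ is defined by $a_{i+2}=f(a_i)$. It is non-decreasing, and $\Omega^iM=[a_i,a_{i+1})$ up to the first $i$ with $a_i=a_{i+1}$, where the syzygy is zero. Since $a_i=a_{i+1}$ implies $a_{i+2}=a_{i+3}$, we obtain for $d\ge1$:
\begin{equation}\label{eq:syz}
\begin{aligned}
a_d=a_{d+1}&\implies\pdim M<d,\\
a_{d-1}<a_d<a_{d+1}&\implies\Omega^dM=[a_d,a_{d+1})\neq0.
\end{aligned}
\end{equation}

We view $\Z$ as a planar forest in which $f(x)$ is the parent of $x$ and smaller siblings are drawn to the left. The \defn{height} of $x$ is $\hgt(x)=\sup\{k\ge0\mid x\in f^k(\Z)\}$, and vertices of height $0$ are \defn{leaves}. The vertices of infinite height form the \defn{spine} $C$.

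The periodic sets $f^k(\Z)$ stabilise, so $C=f^k(\Z)$ for large $k$, and $f(C)=C$. Thus $f$ permutes the finite set $C/N$, and it is an order-preserving bijection of $C$. It therefore moves every spine vertex $\defn{w}$ places along $C$, for some $w\ge1$. In particular, every spine vertex has exactly one child in the spine.

\begin{definition}
A vertex $x$ is a \defn{descent} if $f(x-1)=f(x)$ and $\hgt(x-1)\ge\hgt(x)$. A descent is \defn{good} if $\hgt(z)\le\hgt(x)$ for all $x<z<f(x)$.
\end{definition}

Two siblings cannot both lie in the spine, so descents have finite height.

\subsection{Characterisation of Auslander-Gorenstein Nakayama algebras}

\begin{theorem}\label{thm:nak}
A Nakayama algebra $A$ is Auslander-Gorenstein if and only if every descent is good. More precisely:
\begin{enumerate}[\rm(a)]
\item If $A$ is $(2k+2)$-Gorenstein, then every descent of height at most $k$ is good.
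\item If every descent is good, then $A$ is Auslander-Gorenstein and
$$\pdim\psi_A^{-1}(P(x))=\begin{cases}0&\text{if }f(x-1)<f(x),\\2\hgt(x)+1&\text{if $x$ is a descent},\\2\hgt(x-1)+2&\text{otherwise.}\end{cases}$$
\end{enumerate}
\end{theorem}

For a vertex $y$ of finite height, let $\defn{y^\sharp}$ be the smallest vertex $z>y$ with $\hgt(z)>\hgt(y)$. Then $y<y^\sharp\le f(y)$, and a descent $x$ is good if and only if $x^\sharp=f(x)$.

\begin{lemma}\label{lem:sharp}
Let $\hgt(y)=k<\infty$ and $f^k(b)=y$. Then the sequence of $I(b-1)$ satisfies $a_{2k+1}=y$, $a_{2k+2}=y^\sharp$ and $a_{2k+3}=f(y)$.
\end{lemma}

\begin{proof}
The odd terms are clear from $a_1=b$. The term $a_2=f(a_0)$ is the smallest non-leaf that is at least $b$. So $a_{2k+2}=f^k(a_2)$ is at least $y$ and has height greater than $k$. Hence $a_{2k+2}\ge y^\sharp$. Conversely, $y^\sharp=f^k(b')$ for some non-leaf $b'$, and $b'>b$ by monotonicity. Thus $a_2\le b'$ and $a_{2k+2}\le y^\sharp$.
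\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nak}]
Let $x$ be a descent of height $k$, and let $b$ be minimal with $f^k(b)=x$. Since $x-1\in f^k(\Z)$, monotonicity gives
\begin{equation}\label{eq:b}
f^k(b-1)=x-1.
\end{equation}

(a) It suffices to treat descents $x$ of height exactly $k$. By \eqref{eq:b}, $f^{k+1}(b-1)=f^{k+1}(b)$. So the simple module $S=[b-1,b)$ has $\pdim S\le2k+1$ by \eqref{eq:syz}. Hence $\Ext^i_A(S,A)\neq0$ for some $i\le2k+1$, and $I(b-1)$ is a direct summand of $I^i$. The hypothesis gives $\pdim I(b-1)\le2k+1$. If $x^\sharp<f(x)$, then Lemma \ref{lem:sharp} and \eqref{eq:syz} give $\Omega^{2k+2}I(b-1)\neq0$, a contradiction.

(b) By Corollary \ref{cor:artinian}, it suffices to exhibit every $P(x)$ as a syzygy, in the stated degree, of an indecomposable injective module.

\textbf{Case 1:} $f(x-1)<f(x)$. Then $P(x)=I(f(x)-1)$.

\textbf{Case 2:} $x$ is a descent. Take $k$ and $b$ as above and consider the sequence of $I(b-1)$. From $a_0\le b-1$ and \eqref{eq:b} we get $a_{2k}\le x-1$. Lemma \ref{lem:sharp} gives $a_{2k+1}=x$ and $a_{2k+2}=x^\sharp=f(x)$. So $\Omega^{2k+1}I(b-1)=P(x)$ by \eqref{eq:syz}.

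\textbf{Case 3:} $f(x-1)=f(x)$ and $k=\hgt(x-1)<\hgt(x)$. Then $(x-1)^\sharp=x$. Choose $b$ with $f^k(b)=x-1$. By Lemma \ref{lem:sharp}, the terms $a_{2k+1},a_{2k+2},a_{2k+3}$ are $x-1$, $x$ and $f(x)$. So $\Omega^{2k+2}I(b-1)=P(x)$.
\end{proof}

\begin{example}\label{ex:7}
For the Kupisch series $(3,3,3,3,3,2,1)$ we have
$$1\mapsto4\mapsto7\mapsto8,\qquad2\mapsto5\mapsto8,\qquad3\mapsto6\mapsto8.$$
The vertex $6$ is a descent of height $1$. It is not good, because $7$ lies in the spine. So this algebra is not $4$-Gorenstein.
\end{example}

\subsection{The shape of the forest}
A finite planar rooted tree is \defn{increasing} if the heights of the children of every vertex increase strictly from left to right. A \defn{branch} is the tree formed by a vertex $u\notin C$ with $f(u)\in C$ and all its descendants. It is a \defn{left} or \defn{right} branch according to whether its root $u$ is smaller or larger than the spine child of $f(u)$.

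Write $C=\{\ldots<s_0<s_1<\ldots\}$. If $w=1$, there is a unique function $\lambda:\Z\to\Z$, the \defn{level}, with $\lambda(s_i)=i$ and $\lambda(f(x))=\lambda(x)+1$. It is non-decreasing. The \defn{reach} $r(u)=\lambda(u)-\hgt(u)$ of a branch with root $u$ is the lowest level that it meets.

As is known from \cite{Sh17}, $A$ has finite global dimension if and only if $w=1$. Indeed, if $w\ge2$, then the sequence of $[s_0,s_1)$ is strictly increasing. If $w=1$ and $a<b\le f(a)$, then $f^k(b)\in\{f^k(a),f^{k+1}(a)\}$ for large $k$.

\begin{theorem}\label{thm:shape}
A Nakayama algebra is Auslander-Gorenstein if and only if the following conditions hold:
\begin{enumerate}[\rm(1)]
\item Every branch is an increasing tree, and the heights of the left branches at each spine vertex increase strictly from left to right.
\item If $w\ge2$, then there are no right branches.
\item If $w=1$ and $u<u'$ are roots of branches, where $u$ belongs to a right branch, then $r(u)\le r(u')$. The inequality is strict if $u'$ belongs to a left branch.
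\end{enumerate}
\end{theorem}

\begin{proof}
Condition (1) says precisely that every descent is the root of a right branch.

Suppose that all descents are good. Let $x$ be a descent with $s_i<x<s_{i+1}$. Goodness gives $f(x)\le s_{i+1}$, while $s_{i+1}\le f(s_i)\le f(x)$. So $f(s_i)=f(x)=s_{i+1}$. Hence $w=1$ and $x$ is the root of a right branch, which proves (1). The next sibling of a spine vertex is a descent, and so is the next sibling of a good descent. Therefore every root of a right branch is a descent, and (2) follows.

Both directions of the theorem now reduce to the following claim.

\textbf{Claim.} Let $w=1$ and let $u$ be the root of a right branch. Then the inequalities in (3) hold for all $u'>u$ if and only if $\hgt(z)\le\hgt(u)$ for all $u<z<f(u)$.

Put $\ell=\lambda(u)$, so that $s_\ell<u<s_{\ell+1}=f(u)$. A vertex $z$ with $u<z<f(u)$ has level $\ell$ and lies to the right of $u$, or it has level $\ell+1$ and lies to the left of $s_{\ell+1}$. By monotonicity of $f$, the vertices of the first kind are exactly the vertices of level $\ell$ in right branches with root $u'>u$. Those of the second kind are exactly the vertices of level $\ell+1$ in left branches with root $u'>u$.

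Such a right branch has a vertex of level $\ell$ and height greater than $\hgt(u)$ if and only if $r(u')<\ell-\hgt(u)=r(u)$. Such a left branch has a vertex of level $\ell+1$ and height greater than $\hgt(u)$ if and only if $r(u')\le r(u)$. This proves the claim.
\end{proof}

\subsection{Enumeration}
A \defn{necklace} is a non-empty finite sequence up to rotation.

\begin{corollary}
The isomorphism classes of connected Auslander-Gorenstein Nakayama algebras with $N$ simple modules and infinite global dimension correspond bijectively to pairs consisting of an integer $w\ge2$ and a necklace of increasing trees with $N$ vertices in total.
\end{corollary}

\begin{proof}
Let $\Theta_i$ be the tree formed by $s_i$ and its branches. By Theorem \ref{thm:shape}, the algebra is Auslander-Gorenstein if and only if all branches are left branches and all $\Theta_i$ are increasing. One period of $(\Theta_i)$ gives the necklace.

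These data determine the order of the vertices. By monotonicity, the vertices between $s_{p-1}$ and $s_p$ are those of depth $j\ge1$ in $\Theta_{p+jw}$. Larger $j$ comes first, and for equal $j$ they appear in planar order. Conversely, given any $w\ge2$ and any necklace, this rule defines a linear order isomorphic to $\Z$. Its parent map, with $f(s_i)=s_{i+w}$, is non-decreasing, commutes with translation by $N$, and satisfies $f(x)\ge x+2$. Finally, two cyclic Nakayama algebras are isomorphic if and only if their Kupisch series agree up to rotation.
\end{proof}

Linear Nakayama algebras have finite global dimension, so for them Auslander-Gorenstein means Auslander regular.

\begin{theorem}\label{thm:count}
Let $\alpha_N$ be the number of connected Auslander regular linear Nakayama algebras with $N$ simple modules. Put $\tau_0=0$, $\tau_1=t$ and $\tau_{j+1}=\tau_j+\tau_j(\tau_j-\tau_{j-1})$. Then $\sum_N\alpha_Nt^N=\rho_1$, where the series $\rho_j\in t\Z[[t]]$ are determined by
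$$\rho_j=\frac{\tau_j}{1+\tau_{j-1}-\rho_{j+1}}\qquad(j\ge1).$$
\end{theorem}

\begin{proof}
Let $t$ mark the vertices of a tree. Removing the last subtree of the root splits an increasing tree of height $j\ge1$ into one of height $j-1$ and one of height less than $j$, and this is a bijection. By induction, $\tau_j$ counts the increasing trees of height less than $j$.

If $c_N=1$, then $1,\ldots,N+1$ form a planar tree with root $N+1$. Every planar rooted tree with $N+1$ vertices arises exactly once: number its vertices level by level, from the bottom up and from left to right. The forest on $\Z$ is a stack of copies of this tree, and its spine in the given copy is the path from the leftmost deepest leaf $1$ to the root. We normalise $\lambda(1)=0$. Then right branches have reach at least $0$ and left branches have reach at least $1$. Condition (3) of Theorem \ref{thm:shape} is automatic for branches in different copies. We call the tree \emph{regular} if its algebra is Auslander regular, and we count the one-vertex tree as regular.

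Let $r$ be the largest reach of a right branch, with $r=0$ if there is none. Define the \emph{slack} of the tree to be the level of the root minus $r$. Let $G_j$ count the regular trees of slack $j$, and put $R_j=\sum_{i\ge j}G_i$. Then $G_0=t$. We decompose a regular tree of slack $j\ge1$ using Theorem \ref{thm:shape}.

Suppose that the root has no right branch. Then the subtree at its spine child is an arbitrary regular tree of slack $j-1$. The left branches at the root must have reach greater than $r$, that is, height less than $j-1$. Together with the root they form an arbitrary increasing tree of height less than $j$.

Otherwise, the last right branch at the root has reach $r$, so it is an arbitrary increasing tree of height $j-1$. Removing it leaves an arbitrary regular tree of slack at least $j$. Therefore
$$G_j=\tau_jG_{j-1}+(\tau_j-\tau_{j-1})R_j.$$

Substituting $G_j=R_j-R_{j+1}$ gives $(1+\tau_{j-1})R_j-R_{j+1}=\tau_jR_{j-1}$. The lowest term of $R_j$ is $t^{j+1}$, so $\rho_j=R_j/R_{j-1}$ lies in $t\Z[[t]]$ and satisfies the stated recursion. The recursion determines the $\rho_j$, because $t$ divides every $\tau_j$.

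From $R_0=t+R_1$ we get $R_0/t=1/(1-\rho_1)$. On the other hand, a Kupisch series with $c_N=1$ is uniquely a concatenation of Kupisch series of connected linear algebras. So $R_0/t=1/(1-\sum_N\alpha_Nt^N)$.
\end{proof}

The first values of $\alpha_N$ are $1,1,2,4,9,21,50,121$. The connected $2$-Gorenstein linear Nakayama algebras are counted by the Motzkin numbers $1,1,2,4,9,21,51,127$ \cite{RS17}. Example \ref{ex:7} accounts for the first difference.

\section{Main results for monomial algebras}\label{sec:mon}

We transfer the classification to monomial algebras using two results of Kl\'asz.

\begin{theorem}[{\cite[Theorems 4.1 and 5.1]{Kla25}}]\label{thm:klasz}
A monomial algebra $A$ is $2$-Gorenstein if and only if the following hold:
\begin{enumerate}[\rm(1)]
\item At each vertex, the in-degree and the out-degree are both at most $1$ or both equal to $2$.
\item At each vertex of degree $4$, one can name the incoming arrows $\beta_1,\beta_2$ and the outgoing arrows $\gamma_1,\gamma_2$ so that $\beta_1\gamma_2$ and $\beta_2\gamma_1$ are relations, while neither $\beta_1\gamma_1$ nor $\beta_2\gamma_2$ is part of a minimal relation.
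\item Each arrow that occurs in a minimal relation is the first or last arrow of some minimal relation.
\end{enumerate}
In this case, let $B$ arise by cutting a vertex of degree $4$ into two vertices, carrying $\beta_1\gamma_2$ and $\beta_2\gamma_1$ respectively. Then each of the following properties holds for $A$ if and only if it holds for $B$: being $m$-Gorenstein, for $m\ge2$; being Auslander-Gorenstein; and having selfinjective dimension at most $m$ on both sides, for $m\ge1$.
\end{theorem}

\subsection{The classification}
Let $B$ be a finite product of connected Nakayama algebras. A \defn{node} of $B$ is a vertex that has an incoming and an outgoing arrow whose product is zero. Choose pairwise disjoint pairs of distinct nodes. The corresponding \defn{gluing} of $B$ is obtained by identifying the two vertices in each pair and keeping the minimal relations.

A \defn{segment} is a path of positive length between chosen nodes that is non-zero in $B$. A non-zero path in the gluing that reaches a chosen node can only continue from its partner. So the gluing is finite-dimensional if and only if there is no cyclic sequence of segments in which each one starts at the partner of the end of the previous one. In this case we call it \defn{admissible}.

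\begin{theorem}\label{thm:monomial}
The Auslander-Gorenstein monomial algebras are exactly the admissible gluings of finite products of connected Nakayama algebras that satisfy conditions (1)--(3) of Theorem \ref{thm:shape}.
\end{theorem}

\begin{proof}
Let $A$ be an Auslander-Gorenstein monomial algebra. By Theorem \ref{thm:klasz}, cutting all vertices of degree $4$ gives an Auslander-Gorenstein product $B$ of Nakayama algebras, of which $A$ is an admissible gluing. Theorem \ref{thm:shape} applies to the factors of $B$.

Conversely, let $A$ be an admissible gluing of such a product $B$. Then $B$ is Auslander-Gorenstein by Theorem \ref{thm:shape}. The algebra $A$ satisfies (1) and (2) of Theorem \ref{thm:klasz} by construction. It satisfies (3) because it has the same minimal relations as $B$. So $A$ is $2$-Gorenstein and cutting returns $B$. Hence $A$ is Auslander-Gorenstein.
\end{proof}

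\subsection{The optimal bound}

\begin{theorem}\label{thm:bound}
Let $A$ be a $(2n-2)$-Gorenstein monomial algebra with $n\ge2$ simple modules. Then $A$ is Auslander-Gorenstein and $\idim A_A=\idim{}_AA\le2n-2$. For every $n\ge2$, neither occurrence of $2n-2$ can be lowered.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:klasz}, $A$ is an admissible gluing, along $g$ pairs of nodes, of a $(2n-2)$-Gorenstein product $B$ of connected Nakayama algebras. Thus $B$ has $n+g$ vertices. Let $m\ge1$ be the number of them that lie in the spine of their factor.

\textbf{Claim.} We have $m\ge g+1$.

Let $v$ be a node, so that $f(v-1)=v+1$. If $s$ is the largest spine vertex with $s\le v-1$, then $v\le f(s)\le v+1$. Hence $v$ or $v+1$ lies in the spine. Now count, modulo the period of each factor, the pairs $(v,s)$ in which $v$ is a chosen node and $s\in\{v,v+1\}$ lies in the spine. There are at least $2g$ and at most $2m$ of them, so $m\ge g$.

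Suppose that $m=g$. Then in each factor the chosen nodes are exactly the vertices $s_i$ and $s_i-1$. Moreover, $s_i+1$ is not in the spine, since the chosen node $s_i$ occurs in only one pair. As $f(s_i)\ge s_{i+1}$, the path from $s_i$ to $s_{i+1}-1$ is a segment. The arrow from $s_{i+1}-1$ to $s_{i+1}$ is a segment as well. So a segment starts at every chosen node, and the gluing is not admissible. This proves the claim.

By the claim, at most $n-1$ vertices of $B$ lie outside the spines. If a vertex has finite height $k$, then all the heights $0,\ldots,k$ occur in its factor. So $k\le n-2$. By Theorem \ref{thm:nak} (a), every descent is good. By Theorem \ref{thm:nak} (b), $B$ is Auslander-Gorenstein and its injective modules have projective dimension at most $2n-2$. Its two selfinjective dimensions agree, since both are finite. Theorem \ref{thm:klasz} transfers these statements to $A$.

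For optimality we use two cyclic Nakayama algebras with $n$ vertices. Both have spine $n\Z$.

First let $c_0=n$ and $c_i=n+1$ for $0<i<n$. There are no descents, $f(-1)=f(0)$, and $\hgt(-1)=n-2$. By Theorem \ref{thm:nak}, this algebra is Auslander-Gorenstein of selfinjective dimension $2n-2$.

Next let $c_0=2n$ and $c_i=2n-1$ for $0<i<n$. The vertex $1$ is a descent, and it is not good because $1<n<f(1)$. So the algebra is not Auslander-Gorenstein. Its only non-injective indecomposable projective module is $P(1)$, and its only non-projective indecomposable injective module is $[-n,n-1)$. Modulo $n$, the sequence of the latter has $a_{2j}\equiv0$ and $a_{2j+1}\equiv n-1-j$ for $0\le j\le n-2$. Hence the terms of its minimal projective resolution in degrees less than $2n-3$ are injective. By Theorem \ref{thm:sym}, the algebra is $(2n-3)$-Gorenstein.
\end{proof}

\end{document}
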